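\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rc}{\mathcal{R}}

\title{\textbf{The Coarse Revenue Guarantee of the First-Price Auction for Every Prior}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent I determine the lowest revenue of the first-price auction across all information structures and Bayes coarse correlated equilibria, for every prior on bounded values. Zhang (2026) solved the case of pure common values and gave lower bounds for other priors. For exchangeable priors I obtain a closed form in the distribution of the average value and the expected highest value. For arbitrary priors I obtain an exact variational formula in a single price, and I identify the priors for which the closed form remains correct. The closed form extends to auctions that put a small weight on the second-highest bid. These auctions guarantee strictly more than the first-price auction, which settles a question of Zhang. When only the mean and range of a common value are known, the weight $1/N$, with $N$ the number of buyers, is optimal among all standard auctions.
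\end{abstract}

\section{Introduction}

A seller may know how buyers' values are distributed without knowing what the buyers know. Bergemann, Brooks, and Morris (2017) computed the lowest revenue that such a seller can receive from Bayesian buyers in a first-price auction, for symmetric priors with arbitrary correlation. If bids come from no-regret algorithms, the seller can count on less: only that no buyer would have done better with one fixed bid. The corresponding solution concept is Bayes coarse correlated equilibrium (BCCE), and the lowest revenue it allows is the \textbf{coarse revenue guarantee} (CRG).

The main theorem of Zhang (2026) gives this guarantee in closed form when all buyers have the same value. Its proof reduces the problem to equilibria in which everyone submits the same bid, and that reduction fails once values differ. Zhang gives lower bounds for that case and asks whether they are tight and what the worst case is. This paper removes the common-value hypothesis.

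\paragraph{Symmetric priors}
Let $m$ be the mean of the buyers' \emph{average} value, $\Phi$ its integrated quantile function, and $W$ the expected \emph{highest} value. Theorem \ref{thm:sym} shows that, for every exchangeable prior with $m>0$, the guarantee is $W-NK$, where $K\in(0,m]$ solves
\[
W-NK=\int_0^1\frac{(\Phi(q)-K)^+}{q}\,dq .
\]
In the worst case the price rises with the average value, while the good goes to the buyer with the highest value. Zhang's lower bound is strictly smaller for every exchangeable prior with a density. With many buyers whose values are independent and uniform on $[0,1]$, the guarantee tends to $1/2$ and that bound tends to $1/4$.

\paragraph{Arbitrary priors}
Theorem \ref{thm:all} assumes no symmetry. It shows that the guarantee is the value of a program over a price and a winner, and that one random deviation per buyer always certifies this value exactly. The result is a variational formula and not, in general, a closed form. Proposition \ref{prop:balance} gives a necessary and sufficient condition for the closed form to hold, and Proposition \ref{prop:two} solves an asymmetric family explicitly.

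\paragraph{The cost of coarseness}
On exchangeable priors with a positive density, the Bayesian and coarse guarantees differ by at most $(1+\log N)/N$ times the upper bound on values. This bound is asymptotically sharp, including its constant (Proposition \ref{prop:rate}).

\paragraph{Ranking across auctions}
Zhang also asks whether the first-price auction has the highest coarse guarantee among standard auctions. It does not, for any common-value prior with positive mean. Theorem \ref{thm:rank} shows that charging $\frac{N-1}{N}$ of the highest bid plus $\frac1N$ of the second-highest does strictly better. If the seller knows only the mean and the range of the value, no standard auction improves on this rule.

Section \ref{sec:lit} reviews earlier work and Section \ref{sec:model} sets up the model. Section \ref{sec:red} gives the reduction, Section \ref{sec:char} the characterization, and Section \ref{sec:rank} the ranking. Section \ref{sec:concl} concludes. Proofs are in the Appendix.

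\section{Related Literature}\label{sec:lit}

The paper draws on work about coarse equilibria of auctions, about robust revenue guarantees, and about pricing rules.

The closest work is Zhang (2026). I take from it the model, the device of pooling on the highest competing bid of a random buyer, and the rearrangement argument that turns obedience into a bound on price quantiles. Zhang also observes that a small bid premium can steer the allocation. What I add is a pooling argument that survives unequal values, a reduction that needs no symmetry, and the passage from steered allocations to exact equilibria. Feldman, Lucier, and Nisan (2016) study complete information. They show that coarse equilibria earn at least $1-2/e$ times the second-highest value, and they find the exact minimum when all values are equal. Their price distribution is a building block in Lemma \ref{lem:slack}.

Bergemann, Brooks, and Morris (2017) solve the Bayesian problem for symmetric priors. Bergemann, Brooks, and Morris (2019) show that the first-price auction is the best standard auction in that problem, and I use their information structure for the upper bound in Theorem \ref{thm:rank}. Certifying a guarantee by random deviations is familiar from Syrgkanis and Tardos (2013) and from the duality approach of Du (2018).

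Auctions that mix the two highest bids go back at least to G\"uth and van Damme (1986) and Plum (1992), who study their Bayes Nash equilibria.

\section{Model}\label{sec:model}

\subsection{Setup}
One good is sold to $N\ge2$ risk-neutral buyers. The value profile $v\in[0,1]^N$ has a prior $\pi$, which may be any Borel probability measure. The bound $1$ is a normalization. Write
\[
z=\frac1N\sum_iv_i,\qquad m=\E[z],\qquad W=\E[\max_iv_i],
\]
so that $m\le W\le Nm$. I assume $m>0$, since otherwise the guarantee is zero. Values are common exactly when $W=m$. Two buyers have positive values with positive probability exactly when $W<Nm$. A buyer is \emph{null} if $v_i=0$ almost surely.

Let $Q$ be the quantile function of $z$ and let $\Phi(q)=\int_0^qQ$. For another random variable $x$, write $Q_x$ and $\Phi_x$. I use the \emph{rearrangement inequality}: $\E[x\one_B]\ge\Phi_x(q)$ for every event $B$ of probability $q$. For $q\in(0,1)$, equality requires that, almost surely, $x\le Q_x(q)$ on $B$ and $x\ge Q_x(q)$ off $B$.

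Bids $a_i$ lie in $[0,1]$, have order statistics $a_{(1)}\ge a_{(2)}\ge\cdots$, and $M_i=\max_{j\ne i}a_j$. In the \emph{$\theta$-auction} the highest bidder wins, ties are broken uniformly, and only the winner pays, at the price
\[
\theta a_{(1)}+(1-\theta)a_{(2)} .
\]
Throughout, $\theta\in[1-1/N,1]$. The first-price auction is $\theta=1$. Buyer $i$'s payoff is $u_i(v,a)$.

\subsection{Coarse Obedience}
\begin{definition}
A BCCE is a joint law of $(v,a)$, with $v\sim\pi$, such that $\E[u_i(v,a)]\ge\E[u_i(v,\delta,a_{-i})]$ for every buyer $i$ and every $\delta\in[0,1]$. The guarantee $CRG_\theta(\pi)$ is the infimum of expected revenue over all BCCE, and $CRG=CRG_1$.
\end{definition}

A fixed deviation ignores signals, so this definition already ranges over all information structures (Zhang, 2026, Lemma 1). Every BCCE satisfies
\begin{equation}\label{eq:closed}
\E\big[(v_i-\theta\delta-(1-\theta)M_i)\one\{M_i\le\delta\}\big]\le\E[u_i]\qquad\text{for all }\delta\in[0,1].
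\end{equation}
Indeed, this is the obedience constraint when $\delta$ is not an atom of $M_i$. The left side is right-continuous in $\delta$, and at $\delta=1$ it is at most its left limit because $v_i\le1$.

\section{The Common-Price Reduction}\label{sec:red}

Identical bids force a uniform allocation. The right reduced object keeps a single price but leaves the winner free.

\begin{definition}
A \emph{common-price outcome} is a joint law of $v\sim\pi$, a price $c\in[0,1]$, and a winner $w\in\{1,\dots,N\}$. Its payoffs and deviation payoffs are
\[
P_i=\E[(v_i-c)\one\{w=i\}],\qquad
D_i(\delta)=\E\big[(v_i-\theta\delta-(1-\theta)c)\one\{c\le\delta\}\big].
\]
It is \emph{obedient} if $D_i(\delta)\le P_i$ for all $i$ and all $\delta\in[0,1]$.
\end{definition}

Such an outcome need not arise from any bid distribution. If its constraints are slack, however, it is a limit of exact equilibria.

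\begin{lemma}[Implementation]\label{lem:impl}
Suppose that, in a common-price outcome, each buyer either has $\sup_\delta D_i(\delta)<P_i$ or is null and never wins. Then $CRG_\theta(\pi)\le\E[c]$.
\end{lemma}

For the first-price auction, this relaxation is exact under every prior.

\begin{proposition}[Common-Price Reduction]\label{prop:red}
Let $\theta=1$. For every prior, $CRG(\pi)$ is the infimum of $\E[c]$ over obedient common-price outcomes.
\end{proposition}

The closed form rests on a second reduction, which concerns only the average of the buyers' constraints.

\begin{lemma}[Pooling]\label{lem:pool}
Take any prior and any BCCE of the $\theta$-auction, with revenue $R$. Let $c=M_J$, where $J$ is an independent, uniformly drawn buyer. Then $\E[c]\le R$, and for all $\delta\in[0,1]$,
\[
\E\big[(z-\theta\delta-(1-\theta)c)\one\{c\le\delta\}\big]\le\frac{W-R}{N}.
\]
\end{lemma}

Pooling can make a deviation more attractive, but only in states where the original winner had a below-average value. Moving the good to the buyer with the highest value creates enough surplus in those same states to pay for the difference.

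\section{Characterization}\label{sec:char}

\subsection{Symmetric Priors}
For $K\in[0,m]$, define
\begin{equation}\label{eq:R}
\Rc_\theta(K)=\frac1\theta\int_0^1q^{1/\theta-2}\,(\Phi(q)-K)^+\,dq .
\end{equation}
Let $K^*_\theta$ be the largest solution in $[0,m]$ of
\begin{equation}\label{eq:fix}
W-NK=\Rc_\theta(K),
\end{equation}
and put $\Gamma_\theta(\pi)=W-NK^*_\theta$. Appendix \ref{app:char} shows that $K^*_\theta$ exists and that $K^*_1$ is the only positive solution when $\theta=1$.

\begin{theorem}\label{thm:sym}
Let $\theta\in[1-1/N,1]$. Every prior satisfies $CRG_\theta(\pi)\ge\Gamma_\theta(\pi)$, and every exchangeable prior satisfies
\[
CRG_\theta(\pi)=\Gamma_\theta(\pi).
\]
Under common values the guarantee is attained by a BCCE with identical bids.
\end{theorem}

Setting $\theta=1$ and $v_1=\dots=v_N$ recovers Theorems 1 and 6 of Zhang (2026). The guarantee in Theorem \ref{thm:sym} is positive exactly when $W<Nm$.

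To describe the first-price worst case, let $q_*$ solve $\Phi(q_*)=K^*_1$ and set
\[
\psi(q)=\frac{(\Phi(q)-K_1^*)^+}{q}.
\]
When the average value has quantile $q$, a buyer with the highest value receives the good at the price $\psi(q)$. The good is therefore free on the lowest $q_*$ quantiles, and the allocation is efficient.

Zhang's Theorem 4 bounds the guarantee from below by solving \eqref{eq:fix} with $\Phi_{v_1}$ in place of $\Phi$. The next result answers the question of whether that bound is tight.

\begin{proposition}\label{prop:strict}
Let $\pi$ be exchangeable and $\theta=1$.
\begin{enumerate}
\item[(i)] If $W<Nm$ and $\Pr(v_1=\dots=v_N)=0$, then $CRG(\pi)$ strictly exceeds Zhang's bound.
\item[(ii)] If the two highest values differ with positive probability, no BCCE attains $CRG(\pi)$.
\end{enumerate}
\end{proposition}

\begin{example}[Independent uniform values]
With two buyers, $W=2/3$ and $z$ is triangular. The guarantee is about $0.0206$, against a bound of about $0.0176$. As $N$ grows, the guarantee tends to $1/2$ by Proposition \ref{prop:rate} below, while the bound tends to $\int_0^1(q/2)\,dq=1/4$.
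\end{example}

\subsection{Arbitrary Priors}
For the rest of this section $\theta=1$. Let $\alpha=(\alpha_1,\dots,\alpha_N)$ be finite nonnegative measures on $[0,1]$, with total masses $\lambda_i$. One can read $\alpha_i$ as a random deviation of buyer $i$, carrying the weight $\lambda_i$. Define
\[
L_\alpha(v,c)=c-\max_i\lambda_i(v_i-c)+\sum_i\int_{[c,1]}(v_i-\delta)\,\alpha_i(d\delta).
\]

\begin{theorem}\label{thm:all}
For every prior $\pi$ on $[0,1]^N$,
\[
CRG(\pi)=\min\big\{\E[c]:(v,c,w)\text{ is obedient}\big\}
=\max_\alpha\ \E\Big[\inf_{c\in[0,1]}L_\alpha(v,c)\Big],
\]
and both optima are attained. Given a maximizer $\alpha$, an obedient outcome is a minimizer if and only if, almost surely, $c$ minimizes $L_\alpha(v,\cdot)$ and $w$ maximizes $\lambda_i(v_i-c)$, and each $\alpha_i$ is concentrated on $\{\delta:D_i(\delta)=P_i\}$.
\end{theorem}

Under asymmetry, then, the worst case gives the good to the buyer with the largest \emph{weighted} surplus. Unequal weights can make the allocation inefficient and make the winner depend on the price. The closed form survives precisely when an efficient allocation can keep every buyer indifferent over the whole range of prices.

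\begin{proposition}[Scope of the closed form]\label{prop:balance}
Let $W<Nm$. Then $CRG(\pi)=\Gamma_1(\pi)$ if and only if one can couple $v$ with a uniform variable $U$ on $[0,1]$ and a buyer $w\in\arg\max_iv_i$ so that
\begin{equation}\label{eq:balance}
\E[v_i\one\{U\le q\}]-q\psi(q)=\E[(v_i-\psi(U))\one\{w=i\}]
\end{equation}
for every $i$ and every $q\in[q_*,1]$.
\end{proposition}

The next family lies between common values and complete information, and it can be solved even though \eqref{eq:balance} fails for $\rho>1$.

\begin{proposition}[Two buyers with proportional values]\label{prop:two}
Let $N=2$ and $v_1=\rho v_2$, with $\rho\ge1$. For $k=(k_1,k_2)$, put
\[
S(k)=\int_0^1\frac{\max\{0,\ \Phi_{v_1}(q)-k_1,\ \Phi_{v_2}(q)-k_2\}}{q}\,dq .
\]
Then $CRG(\pi)=\min\{S(k):k\ge0,\ k_1+\rho k_2+S(k)\le\E[v_1]\}$. If the values are deterministic, this equals
\begin{equation}\label{eq:det}
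v_2\left[\rho-\min_{0\le\gamma<1}\frac{(\rho-1)e^{-\gamma}+e^{-(\rho+1)\gamma}}{1-\gamma}\right].
\end{equation}
\end{proposition}

At $\rho=1$ the bracket is the constant $1-2/e$ of Feldman, Lucier, and Nisan (2016). At $\rho=2$ it is about $0.381$.

\subsection{The Cost of Coarseness}
Let $\pi$ be exchangeable with a positive density on $[0,1]^N$. Let $y$ be the average of the $N-1$ lowest values, let $H$ be its distribution function, and let $\eta=(N-1)/N$. By Theorem 1 of Bergemann, Brooks, and Morris (2017), the lowest first-price revenue across information structures and Bayesian equilibria is
\begin{equation}\label{eq:bbm}
RG(\pi)=\E\Big[H(y)^{-\eta}\int_0^yx\,d\big(H(x)^{\eta}\big)\Big].
\end{equation}

\begin{proposition}\label{prop:rate}
Every such prior satisfies
\[
0\le RG(\pi)-CRG(\pi)\le\frac{1+\log N}{N}.
\]
If values are i.i.d.\ from a fixed positive density with mean $m$, then $CRG\to m$ and $RG-CRG\sim(1-m)\log N/N$. Hence the supremum of the gap over these priors is asymptotic to $\log N/N$.
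\end{proposition}

\section{Ranking Across Auctions}\label{sec:rank}

Following Zhang (2026, Section 8), call an auction \emph{standard} if it has three properties. The highest bid wins, with uniform tie-breaking. Only the winner pays, at a price in $[0,a_{(1)}]$ that equals $a_{(1)}$ when the top two bids tie. Finally, it has a monotone equilibrium under i.i.d.\ private values. I take the last property to mean a symmetric equilibrium in strictly increasing pure strategies, for every continuous positive density on $[0,1]$. Define
\[
B_N(\ell)=N-(N-1)\ell-N(1-\ell)^{(N-1)/N}.
\]

\begin{theorem}\label{thm:rank}
Every $\theta$-auction is standard, and the following hold.
\begin{enumerate}
\item[(i)] If $\pi$ is exchangeable, $W<Nm$, and $\theta\in[1-1/N,1)$, then $CRG_\theta(\pi)>CRG(\pi)$.
\item[(ii)] For every prior, $CRG_{1-1/N}(\pi)\ge B_N(\ell)$, where $\ell$ is the expected average of the $N-1$ lowest values.
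\item[(iii)] For every standard auction and every $\ell\in(0,1)$, the infimum of its coarse revenue guarantee over common-value priors with mean $\ell$ is at most $B_N(\ell)$.
\end{enumerate}
\end{theorem}

Under common values, the number $\ell$ in (ii) is the mean. Parts (ii) and (iii) thus solve the problem of a seller who knows only the mean and the range and must choose a standard auction. The solution, $\theta=1-1/N$, does not depend on the mean.

The reason for (i) is that a weight on the second bid makes outbidding cheaper, so that low common prices are harder to sustain. The risk is that buyers lower the price by spreading their bids apart. Lemma \ref{lem:pool} shows that this cannot lower the guarantee as long as the weight is at most $1/N$.

\begin{example}[Two buyers with a common value]
If the value is uniform and $\theta=1/2$, the substitution $K=q^2/2$ turns \eqref{eq:fix} into $q^3=1/4$. The guarantee is $1/2-4^{-2/3}\approx0.103$, against $0.047$ for the first-price auction. If only the mean $1/2$ is known, the same auction guarantees $B_2(1/2)\approx0.086$, against $0.040$.
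\end{example}

\section{Conclusion}\label{sec:concl}

The coarse guarantee of the first-price auction can be determined without common values. Under symmetry, the average value sets the price and the highest value sets the surplus. Without symmetry, the problem still reduces to one price and one winner, and it has an exact dual.

Three matters are not resolved here. I have no closed form for general asymmetric priors. I do not treat reserve prices when values differ. And Theorem \ref{thm:rank} identifies the best standard auction when only the mean and range are known, but not for each known prior.

\appendix

\section{Proofs for Section \ref{sec:red}}

\subsection*{Proof of Lemma \ref{lem:impl}}
Fix $\varepsilon\in(0,1/4)$ and an independent uniform variable $\xi$ on $[0,1]$. Put $b=(1-2\varepsilon)c+\varepsilon\xi$. Let buyer $w$ bid $b+\varepsilon^2$ and let everyone else bid $b$. These bids lie in $[0,1]$, buyer $w$ wins, and the price is within $2\varepsilon$ of $c$. So buyer $i$ earns at least $P_i-2\varepsilon$.

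Consider a deviation to $\delta$, and let $X=(v_i-\theta\delta-(1-\theta)b)\one\{b\le\delta\}$. Outside the event $\{b\le\delta\le b+\varepsilon^2\}$, the deviation earns at most $X$. On that event, which has probability at most $\varepsilon$, it earns at most $X^+\le X+1$.

Now condition on $\xi$. If $\delta<\varepsilon\xi$, then $X=0\le D_i(0)$. Otherwise let
\[
\delta'=\min\Big\{1,\frac{\delta-\varepsilon\xi}{1-2\varepsilon}\Big\}.
\]
Then $\{b\le\delta\}=\{c\le\delta'\}$, $\delta\ge\delta'-2\varepsilon$, and $b\ge c-2\varepsilon$. Hence $\E[X\mid\xi]\le D_i(\delta')+2\varepsilon$. Every deviation therefore earns at most $\sup D_i+3\varepsilon$.

For small $\varepsilon$, all buyers with slack constraints are obedient. A null buyer who never wins is obedient as well. We have a BCCE with revenue at most $\E[c]+2\varepsilon$, and $\varepsilon$ can be taken arbitrarily small. \qed

\subsection*{Proof of Lemma \ref{lem:pool}}
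Let $w$ be the realized winner. Then $M_w=a_{(2)}$ and $M_i=a_{(1)}$ for $i\ne w$, including when there is a tie. Since $\theta\ge1-1/N$,
\[
\E[c]=\E\big[\tfrac{N-1}{N}a_{(1)}+\tfrac1Na_{(2)}\big]\le R .
\]
In every state,
\[
\frac1N\sum_i(z-v_i)\one\{M_i\le\delta\}
=\frac{z-v_w}{N}\,\one\{a_{(2)}\le\delta<a_{(1)}\}
\le\frac{\max_iv_i-v_w}{N}.
\]
Average \eqref{eq:closed} over $i$ and add the expectation of this inequality. The left side becomes the one in the lemma. The right side becomes $(\E[v_w]-R)/N+(W-\E[v_w])/N=(W-R)/N$. \qed

\subsection*{Proof of Proposition \ref{prop:red}}
Here $\theta=1$. The first lemma handles each state separately. Discarding a null set, assume that null buyers always have value zero.

\begin{lemma}\label{lem:state}
Fix $v$, a buyer $w$, and $0\le s\le b\le1$. Set $M_w=s$ and $M_i=b$ for $i\ne w$. There are a price $c\le b$ and a non-null buyer $w'$, chosen measurably, such that for all $i$ and $\delta$,
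\[
(v_i-\delta)\one\{c\le\delta\}-(v_i-c)\one\{w'=i\}
\le(v_i-\delta)\one\{M_i\le\delta\}-(v_i-b)\one\{w=i\}.
\]
\end{lemma}
\begin{proof}
If $b<v_w$, take $(c,w')=(b,w)$. The two sides agree for $i\ne w$. For $i=w$ the right side exceeds the left by $(v_w-\delta)\one\{s\le\delta<b\}\ge0$.

If $b\ge v_w$, take $c=\min\{b,\max_iv_i\}$ and let $w'$ be a non-null buyer with the highest value. Then $v_{w'}\ge c$, and $c\le\delta<b$ implies $\delta\ge\max_iv_i$. So the left side is at most $(v_i-\delta)\one\{b\le\delta\}$. For $i\ne w$ this is the right side. For $i=w$ the right side exceeds it by
\[
(v_w-\delta)\one\{s\le\delta<b\}+b-v_w\ge0.\qedhere
\]
\end{proof}

The second lemma supplies the slack that Lemma \ref{lem:impl} requires.

\begin{lemma}\label{lem:slack}
For every prior there are $\kappa>0$ and a common-price outcome in which null buyers never win and $D_i(\delta)\le P_i-\kappa$ for all non-null $i$ and all $\delta$.
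\end{lemma}
\begin{proof}
Call $(v_i-\delta)\one\{c\le\delta\}-(v_i-c)\one\{w=i\}$ the regret of buyer $i$. At $v=0$, give the good to a non-null buyer at price zero, so that all regrets are nonpositive.

At $v\ne0$, let $x_1>\dots>x_n>0$ be the distinct positive values. Put $x_{n+1}=0$, $d_j=x_j-x_{j+1}$, and $\tau=e^{1-2N}$. In \emph{lottery $j$}, the winner is uniform among the buyers with value $x_j$, and independently
\[
c=x_j-d_j\min\{1,\tau/U\},\qquad U\text{ uniform on }[0,1].
\]
Then $\E[x_j-c]=d_j\tau(1+\log(1/\tau))=2Nd_j\tau$, while $(x_j-\delta)\Pr(c\le\delta)\le d_j\tau$ for every $\delta$. In this lottery, expected regret is therefore:
\begin{itemize}
\item at most $-d_j\tau$ for a buyer with value $x_j$;
\item at most $0$ for a buyer with a lower value, because $c\ge x_{j+1}$;
\item at most $1$ for a buyer with a higher value.
\end{itemize}
Choose lottery $j$ with probability $p_j>0$, where $p_{j+1}=p_jd_j\tau/4$. Then $\sum_{l>j}p_l\le p_jd_j\tau/2$. So a buyer with value $x_j$ has expected regret at most $-p_jd_j\tau/2$, for every $\delta$.

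Conditional on $v$, buyer $i$'s regret is thus at most a measurable function $-\kappa_i(v)\le0$ that does not depend on $\delta$ and is negative when $v_i>0$. Take $\kappa$ to be the smallest $\E[\kappa_i(v)]$ among non-null buyers.
\end{proof}

To prove the proposition, first take a BCCE and apply Lemma \ref{lem:state} to its realized winner, with $(b,s)=(a_{(1)},a_{(2)})$. By \eqref{eq:closed}, the resulting outcome is obedient, and its price is no higher.

Conversely, take an obedient outcome. Applying Lemma \ref{lem:state} with $s=b=c$, we may assume that null buyers never win. Mix this outcome with that of Lemma \ref{lem:slack}, giving the latter weight $t>0$. Every non-null buyer then has slack at least $t\kappa$, so Lemma \ref{lem:impl} gives $CRG(\pi)\le\E[c]+t$. Let $t\downarrow0$. \qed

\section{Proofs for Section \ref{sec:char}}\label{app:char}

The function $\Phi$ is convex and nondecreasing, with $\Phi(1)=m$ and $\Phi(q)\le mq$. Hence $\Rc_\theta$ is continuous, convex, and strictly decreasing on $[0,m]$, with $\Rc_\theta(0)\le m$ and $\Rc_\theta(m)=0$. The function
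\[
g_\theta(K)=W-NK-\Rc_\theta(K)
\]
is then concave, with $g_\theta(0)\ge W-m\ge0$ and $g_\theta(m)=W-Nm\le0$. So $K^*_\theta$ exists, and $g_\theta<0$ on $(K^*_\theta,m]$. If $W>m$, then $K^*_\theta>0$ and $g_\theta>0$ on $[0,K^*_\theta)$. For $\theta=1$, the bound $\Phi(q)\le mq$ gives $g_1(K)\ge K(\log(m/K)-N+1)$, which is positive for small $K>0$. By concavity, $K^*_1$ is the unique positive zero of $g_1$.

\begin{lemma}[Quantile bound]\label{lem:chain}
Let $x$ and $c$ take values in $[0,1]$, and suppose that
\[
\E[(x-\theta\delta-(1-\theta)c)\one\{c\le\delta\}]\le k\qquad\text{for all }\delta\in[0,1].
\]
Then $k\ge0$. Moreover, the quantile function $C$ of $c$ and its integral $T(q)=\int_0^qC$ satisfy
\[
\theta qC(q)+(1-\theta)T(q)\ge(\Phi_x(q)-k)^+\qquad\text{for all }q\in(0,1).
\]
\end{lemma}
\begin{proof}
Taking $\delta=0$ gives $k\ge0$. Fix $q$ and let $\delta=C(q)$, $p^-=\Pr(c<\delta)$, and $p^+=\Pr(c\le\delta)$, so that $p^-\le q\le p^+$. Consider
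\[
h(p)=\Phi_x(p)-\theta\delta p-(1-\theta)T(p).
\]
The hypothesis and the rearrangement inequality give $h(p^+)\le k$. The left limit of the hypothesis at $\delta$ gives $h(p^-)\le k$ in the same way; if $\delta=0$, this is just $0\le k$. Since $T$ is affine on $[p^-,p^+]$, the function $h$ is convex there, and so $h(q)\le k$. The positive part may be taken because $C\ge0$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:sym}}

\emph{Step 1: the lower bound.} Take a BCCE with revenue $R$ and put $K=(W-R)/N\le m$. By Lemma \ref{lem:pool}, Lemma \ref{lem:chain} applies with $x=z$, $c=M_J$, and $k=K$. Almost everywhere,
\[
\frac{d}{dq}\big(q^{1/\theta-1}T(q)\big)=\frac1\theta\,q^{1/\theta-2}\big(\theta qC(q)+(1-\theta)T(q)\big).
\]
Integrating gives
\begin{equation}\label{eq:lower}
R\ge\E[M_J]=T(1)\ge\Rc_\theta(K).
\end{equation}
Thus $g_\theta(K)\ge0$. It follows that $K\le K^*_\theta$, that is, $R\ge\Gamma_\theta(\pi)$.

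\emph{Step 2: a price schedule.} Fix $K\in[0,m]$. Let $\phi(q)=(\Phi(q)-K)^+$ and $q_K=\max\{q:\Phi(q)\le K\}$. For $q\in(0,1]$ define
\[
\psi_K(q)=\frac1\theta\int_0^1u^{1/\theta-1}\,Q(qu)\,\one\{qu>q_K\}\,du .
\]
This function is nondecreasing and takes values in $[0,1]$. The substitution $x=qu$ shows that it is continuous. Since $\phi'(x)=Q(x)\one\{x>q_K\}$ almost everywhere, Fubini's theorem gives
\[
T_K(q):=\int_0^q\psi_K=\frac1\theta\int_0^1u^{1/\theta-2}\phi(qu)\,du
=\frac{q^{1-1/\theta}}{\theta}\int_0^qx^{1/\theta-2}\phi(x)\,dx .
\]
Evaluating at $q=1$ and differentiating, we obtain
\begin{equation}\label{eq:ode}
T_K(1)=\Rc_\theta(K),\qquad \theta q\psi_K(q)+(1-\theta)T_K(q)=\phi(q).
\end{equation}

\emph{Step 3: the upper bound.} Let $\pi$ be exchangeable. Choose a uniform $U$ with $z=Q(U)$, using only $z$ and independent randomization. Then $v$ is exchangeable given $U$, so $\E[v_i\mid U]=Q(U)$. Let $c=\psi_K(U)$, and draw $w$ uniformly from $\arg\max_iv_i$. By symmetry,
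\[
P_i=\frac{W-\Rc_\theta(K)}{N}=K+\frac{g_\theta(K)}{N}.
\]
For each $\delta$, the event $\{c\le\delta\}$ is either null or equal to $\{U\le q\}$ for some $q$ with $\psi_K(q)\le\delta$. In the first case $D_i(\delta)=0$. In the second, \eqref{eq:ode} gives
\[
D_i(\delta)=\Phi(q)-\theta\delta q-(1-\theta)T_K(q)\le\Phi(q)-\phi(q)\le K .
\]
If $W>m$, then $g_\theta(K)>0$ for $K<K^*_\theta$, and Lemma \ref{lem:impl} gives $CRG_\theta(\pi)\le\Rc_\theta(K)$. Let $K\uparrow K^*_\theta$.

If $W=m$, values are common. Take $K=K^*_\theta$ and let everyone bid $c$. Each buyer earns $K$. A deviation to $\delta$ earns $\frac1ND_i(\delta)+\frac{N-1}{N}D_i(\delta-)\le K$, where $D_i(0-)=0$. This is a BCCE with revenue $\Gamma_\theta(\pi)$. \qed

\subsection*{Proof of Theorem \ref{thm:all}}

Define
\[
\Lambda_\alpha(v,c,w)=c-\lambda_w(v_w-c)+\sum_i\int_{[c,1]}(v_i-\delta)\,\alpha_i(d\delta),
\]
so that $L_\alpha=\min_w\Lambda_\alpha$. By Fubini's theorem, every common-price outcome satisfies
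\begin{equation}\label{eq:lag}
\E[\Lambda_\alpha]=\E[c]+\sum_i\int(D_i(\delta)-P_i)\,\alpha_i(d\delta).
\end{equation}
With Proposition \ref{prop:red}, this gives $\E[\inf_cL_\alpha]\le CRG(\pi)$ for every $\alpha$.

\emph{Step 1: no duality gap.} The set $\Omega$ of common-price outcomes is convex and weakly compact. Let $\mathcal A$ be the convex cone of absolutely continuous $\alpha$ with $\alpha_i=0$ for null buyers. For $\alpha\in\mathcal A$, the function $\Lambda_\alpha$ is continuous. Thus $\E[\Lambda_\alpha]$ is continuous and affine on $\Omega$, and it is affine in $\alpha$. The minimax theorem of Fan (1953) applies to such a function, and it gives
\[
\min_\Omega\ \sup_{\mathcal A}\ \E[\Lambda_\alpha]
=\sup_{\mathcal A}\ \min_\Omega\ \E[\Lambda_\alpha]
=\sup_{\mathcal A}\ \E\big[\min_cL_\alpha(v,c)\big].
\]
The last equality uses a measurable selection of the minimizing $(c,w)$.

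By \eqref{eq:lag}, the inner supremum on the left equals $\E[c]$ if $D_i\le P_i$ almost everywhere for each non-null $i$, and is infinite otherwise. As with \eqref{eq:closed}, these inequalities hold almost everywhere only if they hold everywhere. Lemma \ref{lem:state}, with $s=b=c$, turns any outcome that satisfies them into an obedient one with no higher price. So the left side is the minimum of $\E[c]$ over obedient outcomes, and this minimum is attained. By Proposition \ref{prop:red} it equals $CRG(\pi)$.

\emph{Step 2: the dual is attained.} Take a maximizing sequence $\alpha^n\in\mathcal A$. Evaluating \eqref{eq:lag} at the outcome of Lemma \ref{lem:slack} gives
\[
\E[\min_cL_{\alpha^n}]\le1-\kappa\sum_i\lambda^n_i .
\]
The masses are therefore bounded, and a subsequence converges weakly to some $\alpha$. For each $v$, we have $L_{\alpha^n}(v,c)\to L_\alpha(v,c)$ at $c=0$ and at every $c$ that is not an atom of any $\alpha_i$. Because $L_\alpha(v,\cdot)$ is left-continuous, these points suffice to compute its infimum. Hence $\limsup_n\min_cL_{\alpha^n}\le\inf_cL_\alpha$. The functions are uniformly bounded, so Fatou's lemma gives $\E[\inf_cL_\alpha]\ge CRG(\pi)$.

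\emph{Step 3: optimality conditions.} For a maximizer $\alpha$ and an obedient outcome,
\[
\E[c]\ge\E[\Lambda_\alpha]\ge\E[\inf_cL_\alpha]=CRG(\pi).
\]
The stated conditions say exactly that both inequalities are equalities. \qed

\subsection*{Proofs of Propositions \ref{prop:strict} and \ref{prop:balance}}

Both proofs use the equality case of the lower bound.

\begin{lemma}\label{lem:eq}
Let $\theta=1$. If an obedient outcome has $\E[c]=\Gamma_1(\pi)$, then $w$ has the highest value almost surely, and $c$ has quantile function $\psi$.
\end{lemma}
\begin{proof}
Let $k=\frac1N\sum_iP_i=(\E[v_w]-\Gamma_1)/N\le K^*_1$. Averaging the constraints and applying Lemma \ref{lem:chain} gives $C(q)\ge(\Phi(q)-k)^+/q\ge\psi(q)$. Both $C$ and $\psi$ integrate to $\Gamma_1$, so $C=\psi$ almost everywhere and $\Rc_1(k)=\Rc_1(K^*_1)$. Hence $k=K^*_1$, that is, $\E[v_w]=W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:strict}]
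(i) Take a uniform $U$ with $z=Q(U)$. The rearrangement inequality gives
\[
\Phi(q)=\frac1N\sum_i\E[v_i\one\{U\le q\}]\ge\Phi_{v_1}(q),
\]
so $\Gamma_1$ is at least Zhang's bound. Suppose the two are equal. Then the two equations have the same root $K^*_1$, which is below $m$ because $W<Nm$. Their right sides agree at this root, so $\Phi=\Phi_{v_1}$ on $[q_*,1]$, and $q_*<1$. Apply the equality case of the rearrangement inequality to each buyer at every rational $q\in(q_*,1)$. It shows that $v_i=Q_{v_1}(U)$ almost surely on $\{U>q_*\}$, for every $i$. So all values coincide with positive probability, a contradiction.

(ii) Suppose a BCCE has revenue $\Gamma_1$. Then \eqref{eq:lower} holds with equality, so $\E[M_J]=\E[a_{(1)}]$ and $a_{(1)}=a_{(2)}$ almost surely. By \eqref{eq:closed}, the price and the realized winner form an obedient outcome. By Lemma \ref{lem:eq} the winner has the highest value. The winner is drawn uniformly from at least two buyers, so the two highest values coincide almost surely.
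\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:balance}]
Since $K_1^*\in(0,m)$, the function $\psi$ is continuous, zero up to $q_*\in(0,1)$, and strictly increasing afterwards.

Suppose \eqref{eq:balance} holds and set $c=\psi(U)$. Each event $\{c\le\delta\}$ equals $\{U\le q\}$ for some $q\ge q_*$ with $\psi(q)\le\delta$. Hence $D_i(\delta)\le P_i$. Proposition \ref{prop:red} gives $CRG\le\E[c]=\Gamma_1$, and Theorem \ref{thm:sym} gives the reverse inequality.

Conversely, suppose $CRG=\Gamma_1$ and take a minimizer from Theorem \ref{thm:all}. By Lemma \ref{lem:eq}, $w$ has the highest value and we can write $c=\psi(U)$ with $U$ uniform. For $q\ge q_*$, the left side of \eqref{eq:balance} is $D_i(\psi(q))$ and the right side is $P_i$. The average over $i$ of the left sides is at least $\Phi(q)-q\psi(q)=K^*_1$, which is the average of the $P_i$. Since $D_i\le P_i$ for each $i$, equality holds for each $i$.
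\end{proof}

\subsection*{Proof of Proposition \ref{prop:two}}
Let $C_k(q)$ be the integrand in $S(k)$. For an obedient outcome, set $k_i=P_i$. Lemma \ref{lem:chain}, applied to each buyer, gives $k\ge0$ and $\E[c]\ge S(k)$. Since $v_1=\rho v_2$ and $\rho\ge1$, we also have $k_1+\rho k_2\le\E[v_1]-\E[c]$. So $k$ is feasible.

Conversely, let $k$ be feasible. Replacing $k_2$ by $\min\{k_2,k_1/\rho\}$ preserves $C_k$ and feasibility, so assume $k_2\le k_1/\rho$. The function $C_k$ is continuous and nondecreasing on $(0,1]$, takes values in $[0,1]$, and vanishes exactly where $\Phi_{v_2}\le k_2$. Let $v_2=Q_{v_2}(U)$ and $c=C_k(U)$. Give the good to buyer 2 when $c=0$ and to buyer 1 otherwise. Then
\[
P_2=k_2,\qquad P_1=\E[v_1]-\rho k_2-S(k)\ge k_1 .
\]
Each nonnull event $\{c\le\delta\}$ equals $\{U\le q\}$ with $C_k(q)\le\delta$, so $D_i(\delta)\le\Phi_{v_i}(q)-qC_k(q)\le k_i$. The outcome is obedient, and Theorem \ref{thm:all} gives the first formula.

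For deterministic values, that formula is homogeneous, so scale to $v_2=1$. For $\gamma\in[0,1)$, let
\[
t_1=e^{-\gamma},\qquad t_2=e^{-(\rho+1)\gamma},\qquad h=(\rho-1)t_1+t_2 .
\]
Then
\begin{equation}\label{eq:branches}
S(k)\ge\int_{t_2}^{t_1}\Big(1-\frac{k_2}{q}\Big)dq+\int_{t_1}^1\Big(\rho-\frac{k_1}{q}\Big)dq
=\rho-h-\gamma(k_1+\rho k_2).
\end{equation}
For feasible $k$, this yields $S(k)\ge\rho-h/(1-\gamma)$.

Now choose $\gamma$ to minimize $h/(1-\gamma)$. This ratio has derivative $-\rho$ at $0$ and diverges at $1$, so the minimizer is interior. It satisfies the first-order condition $(1-\gamma)(h+\rho t_2)=h$. At $k=(h,t_2)$, inequality \eqref{eq:branches} is an equality, because the chosen branches are those that attain the maximum in $C_k$. The first-order condition then gives $k_1+\rho k_2+S(k)=\rho$ and $S(k)=\rho-h/(1-\gamma)$. This proves \eqref{eq:det}. \qed

\subsection*{Proof of Proposition \ref{prop:rate}}
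The gap is nonnegative because every Bayesian equilibrium induces a BCCE. For independent uniform variables $U_1,U_2$, equations \eqref{eq:bbm} and \eqref{eq:R} read
\[
RG=\E\big[Q_y(U_1U_2^{1/\eta})\big],\qquad \Rc_1(0)=\E\big[Q(U_1U_2)\big].
\]
We have $y\le z\le y+1/N$. Also, the distribution functions of $U_2^{1/\eta}$ and $U_2$ differ by $u^\eta-u\in[0,1/N]$. Since $Q_y$ is nondecreasing with values in $[0,1]$, it follows that $0\le\Rc_1(0)-RG\le2/N$.

Write $K=K^*_1\le1/N$. By Theorem \ref{thm:sym},
\[
\Delta:=\Rc_1(0)-CRG=\int_0^1\frac{\min\{\Phi(q),K\}}{q}\,dq .
\]
Using $\Phi(q)\le q$ for the upper bound,
\[
K\log(1/q_*)\le\Delta\le K\big(1+\log(1/K)\big)\le\frac{1+\log N}{N}.
\]
Since $\Delta-2/N\le RG-CRG\le\Delta$, the uniform bound follows.

For i.i.d.\ values, the variance of $z$ is at most $1/N$. The Cauchy--Schwarz inequality gives $\Phi(q)\ge mq-\sqrt{q/N}$, so $m-2/\sqrt N\le\Rc_1(0)\le m$ and $CRG\to m$. As $W\to1$, we get $NK\to1-m$. Moreover $mq_*-\sqrt{q_*/N}\le K\le1/N$, so $Nq_*$ is bounded. The bounds on $\Delta$ now give $\Delta\sim(1-m)\log N/N$. The last claim follows because $m$ can be arbitrarily small. \qed

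\section{Proofs for Section \ref{sec:rank}}

\emph{The $\theta$-auction is standard.} Only the equilibrium requirement needs proof. Under i.i.d.\ private values, let $G$ be the distribution function of the highest rival value, and set
\[
\beta(t)=G(t)^{-1/\theta}\int_0^tx\,d\big(G(x)^{1/\theta}\big),\qquad\beta(0)=0.
\]
This function is continuous and strictly increasing, and $\theta G\beta'=(t-\beta)G'$. Against rivals who use $\beta$, the bid $\beta(t)$ has expected payment $\theta\beta(t)G(t)+(1-\theta)\int_0^t\beta\,dG$. Its derivative is $tG'(t)$. A buyer with value $s$ therefore earns $\int_0^t(s-x)\,dG(x)$, which is largest at $t=s$. Bids above $\beta(1)$ do worse than $\beta(1)$.

\emph{Part (i).} Let $K\in(0,m)$ and $\theta<1$. The nondecreasing function $\psi_K$ vanishes up to $q_K\in(0,1)$ and is positive afterwards. So $T_K(q)<q\psi_K(q)$ for $q>q_K$, and \eqref{eq:ode} gives $\psi_K(q)>\phi(q)/q$ there. Integrating, $\Rc_\theta(K)>\Rc_1(K)$.

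Since $W<Nm$, we have $K^*_1\in(0,m)$ and $g_\theta(m)<0$. On $[K^*_1,m)$ we have $g_\theta<g_1\le0$. Hence $K^*_\theta<K^*_1$, and Theorem \ref{thm:sym} gives the claim.

\emph{Part (ii).} Let $\theta=1-1/N$, $r=N/(N-1)$, and $t=1-m+K^*_\theta\in[0,1]$. Since $Q\le1$, we have $\Phi(q)-K^*_\theta\ge q-t$, and so
\[
\Gamma_\theta=\Rc_\theta(K^*_\theta)\ge r\int_t^1q^{r-2}(q-t)\,dq=1-Nt+(N-1)t^r .
\]
On the other hand, $W=Nm-(N-1)\ell$ gives $\Gamma_\theta=N(1-t)-(N-1)\ell$. Comparing the two expressions yields $t^r\le1-\ell$. Therefore $\Gamma_\theta\ge B_N(\ell)$, and Theorem \ref{thm:sym} applies.

\emph{Part (iii).} The construction is that of Bergemann, Brooks, and Morris (2019). Draw $s_1,\dots,s_N$ independently from a continuous positive density on $[0,1]$. Let $\beta$ be the auction's increasing equilibrium when the $s_i$ are private values, and let $Y=\max_{j\ne i}s_j$. By the envelope theorem, type $t$ earns $\E[(t-Y)^+]$ in that equilibrium, and revenue is $\E[s_{(2)}]$.

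Now let the common value be $\max_js_j$, and keep the bids $\beta(s_i)$. The winner's signal equals the value, so each buyer still earns $\E[(s_i-Y)^+]$. Up to a null set, a fixed bid $\delta$ wins on $\{Y<t\}$ for some $t\in[0,1]$. Its expected payment is at least $\E[Y\one\{Y<t\}]$, since otherwise type $t$ would prefer $\delta$ in the private-value game. The deviation thus earns at most
\[
\E\big[(\max\{s_i,Y\}-Y)\one\{Y<t\}\big]\le\E[(s_i-Y)^+].
\]
We have a BCCE with revenue $\E[s_{(2)}]$.

Finally, let the density be a mixture of two continuous positive densities that concentrate at $0$ and at $1$. By the intermediate value theorem, the weights can be chosen so that $\E[\max_js_j]=\ell$. In the limit each signal is $0$ with probability $p=(1-\ell)^{1/N}$ and $1$ otherwise. Revenue tends to
\[
1-p^N-Np^{N-1}(1-p)=B_N(\ell).
\]
This completes the proof of Theorem \ref{thm:rank}. \qed

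\section*{References}
\begin{description}
\item[] Bergemann, D., B. Brooks, and S. Morris (2017). First-price auctions with general information structures: Implications for bidding and revenue. \emph{Econometrica} 85(1), 107--143.
\item[] Bergemann, D., B. Brooks, and S. Morris (2019). Revenue guarantee equivalence. \emph{American Economic Review} 109(5), 1911--1929.
\item[] Du, S. (2018). Robust mechanisms under common valuation. \emph{Econometrica} 86(5), 1569--1588.
\item[] Fan, K. (1953). Minimax theorems. \emph{Proceedings of the National Academy of Sciences} 39(1), 42--47.
\item[] Feldman, M., B. Lucier, and N. Nisan (2016). Correlated and coarse equilibria of single-item auctions. In \emph{Web and Internet Economics}, 131--144. arXiv:1601.07702.
\item[] G\"uth, W., and E. van Damme (1986). A comparison of pricing rules for auctions and fair division games. \emph{Social Choice and Welfare} 3, 177--198.
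\item[] Plum, M. (1992). Characterization and computation of Nash-equilibria for auctions with incomplete information. \emph{International Journal of Game Theory} 20, 393--418.
\item[] Syrgkanis, V., and \'E. Tardos (2013). Composable and efficient mechanisms. In \emph{Proceedings of the 45th ACM Symposium on Theory of Computing}, 211--220.
\item[] Zhang, L. (2026). Coarse revenue guarantee in first price auction and beyond. arXiv:2610.24901.
\end{description}

\end{document}
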